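\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\F}{\mathbb F}

\begin{document}

\title[The strong form of Neumann's BFC-theorem]{Optimal exponential growth in the strong form of Neumann's BFC-theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a subgroup of a group $G$ such that $|x^G|\le n$ for all $x\in K$, and let $H=\langle K^G\rangle$. Acciarri and Shumyatsky proved that $|H'|$ is bounded in terms of $n$. We prove that $|H'|\le 192^{n/6}<2.41^n$, and that exponential growth is unavoidable. If $K/K'$ is cyclic, we obtain the bound $24^{n/6}$, which is attained whenever $6\mid n$. For $k$-approximate subgroups we show that the optimal bound is $2^{\Theta(kn)}$.
\end{abstract}

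\maketitle

\section{Introduction}

All logarithms are to base $2$, and
\[
c=\tfrac16\log 24=0.7641\ldots .
\]

\subsection*{Previous results}
B. H. Neumann \cite{N} proved that if all conjugacy classes of $G$ have at most $n$ elements, then $G'$ is finite. The best general bound is $|G'|<n^{(7+\log n)/2}$ for $n>1$. It is due to Guralnick and Mar\'oti \cite{GM}.

Acciarri and Shumyatsky \cite[Theorem 1.1]{AS} strengthened Neumann's theorem as follows: \emph{if $K\le G$ and $|x^G|\le n$ for all $x\in K$, then $\langle K^G\rangle'$ has finite $n$-bounded order.} They state no bound. Their proof passes through the number $(n^j)!$ with $j=n^{n(n-1)}$, so the bound it gives is at least triply exponential in $n$.

A \emph{$k$-approximate subgroup} of $G$ is a subset $A=A^{-1}$ containing $1$ such that $A^2\subseteq EA$ for some $E\subseteq G$ with $|E|\le k$. Shumyatsky \cite[Theorem 1.1]{S} proved that \emph{if moreover $|a^G|\le n$ for all $a\in A$, then $\langle A^G\rangle'$ has finite $(k,n)$-bounded order.} This result and the probabilistic versions in \cite{DS,DMS} are also stated qualitatively. To my knowledge, the order of growth of the optimal bound was not known in either \cite{AS} or \cite{S}. We determine it in both.

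\subsection*{New results}

\begin{mainthm}\label{A}
Let $K$ be a subgroup of a group $G$ with $|x^G|\le n$ for all $x\in K$, and let $H=\langle K^G\rangle$.
\begin{enumerate}
\item[(i)] We have $|H'|\le 192^{n/6}<2.41^n$.
\item[(ii)] If $K$ has no quotient $C_p\times C_p$ with $p$ prime (for instance, if $K/K'$ is cyclic), then $|H'|\le 24^{n/6}$.
\item[(iii)] If $K$ is finite and $\bar n$ is the average of $|x^G|$ over $x\in K$, then $|H'|\le 24^{\bar n/3}$.
\end{enumerate}
For every $n$ there is an example with $G$ finite, $K$ cyclic and $|H'|=24^{\lfloor n/6\rfloor}$.
\end{mainthm}

Thus (i) is optimal up to the base of the exponential, and (ii) is exact for all multiples of $6$. In particular, the Guralnick--Mar\'oti bound, which applies when $K$ is normal, does not extend to arbitrary $K$. We do not determine the best base for arbitrary $K$. It lies between $24^{1/6}=1.698\ldots$ and $192^{1/6}=2.401\ldots$.

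\begin{mainthm}\label{B}
Let $A$ be a $k$-approximate subgroup of $G$ with $|a^G|\le n$ for all $a\in A$, and let $H=\langle A^G\rangle$. Then $|H'|\le 24^{kn/3}$. For all positive integers $k,n$ there is an example with $|H'|=3^{(k-1)\lfloor n/3\rfloor}$.
\end{mainthm}

Both theorems come from the following statement about $H$ alone, together with a refinement of it.

\begin{mainthm}\label{C}
Let $H$ be a group with $H'$ finite. One can assign positive weights, of total $\log|H'|$, to finitely many proper normal subgroups of $H$ so that, for every $y\in H$, those not containing $y$ have total weight at most $c\,|y^H|$.

In particular, any group $H$ generated by a finite normal subset $X$ satisfies $|H'|\le 24^{|X|/6}$. The constants are best possible.
\end{mainthm}

To construct the weights we repeatedly factor out $[W,H]$ for a carefully chosen noncentral normal subgroup $W$. Each step shrinks the class of every element outside some proper normal subgroup, and we bound $\log|[W,H]|$ in terms of the amount by which the class shrinks.

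We use the finiteness statements of \cite{AS,S} quoted above. We also use the theorem of Kov\'acs and Praeger \cite{KP} that \emph{an abelian $p$-quotient of a permutation group of degree $\sigma$ has order at most $p^{\sigma/p}$}. The classification of finite simple groups is used in Lemma \ref{simple}.

\section{Numerical lemmas}

For positive integers $s,t,r$ put
\[
\varphi(s)=\begin{cases}\log s& \text{if } s\in\{1,2,3,5\},\\ cs&\text{otherwise,}\end{cases}
\qquad
\Delta(t,r)=\varphi(tr)-\varphi(r).
\]
Then $\varphi(s)\le cs$, and $\varphi(s)\le\varphi(s')$ whenever $s\mid s'$. Also $\Delta(t,1)=\varphi(t)$, and
\begin{equation}\label{delta}
\Delta(t,r)=ctr-\varphi(r)\ge c(t-1)r\qquad(t,r\ge2).
\end{equation}

\begin{lemma}\label{num}
Let $p$ be a prime and $r\ge1$.
\begin{enumerate}
\item[(a)] $\Delta(p,r)\ge \frac{(p-1)r+1}{p}\log p$.
\item[(b)] $\Delta(2,r)\ge\lfloor (r+3)/2\rfloor$ if $r\ge3$.
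\item[(c)] $\Delta(3,r)\ge(2r/3+1)\log 3$ if $r\ge3$, and $\Delta(3,r)\ge\min(r,2)\log3$ for all $r$.
\item[(d)] $\Delta(t,r)\ge (r+1)\log t-\log p$ if $t\ge4$ is a power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{delta} throughout.

(a) The case $r=1$ is clear. For $r\ge2$ the right side is at most $r(1-\frac1{2p})\log p$, so we need $(1-\frac1{2p})\log p\le c(p-1)$. For $p=2$ this is $3/4\le c$. For $p=3$ the left side is less than $1.33<2c$. For $p\ge5$ we have $\log p\le c(p-1)$.

(b) We have $\Delta(2,3)=3$, $\Delta(2,4)=4c>3$ and $\Delta(2,5)=10c-\log5>4$. For $r\ge6$ we have $(r+3)/2\le 3r/4\le cr$.

(c) We have $\Delta(3,1)=\log3$, $\Delta(3,2)=\log12$ and $\Delta(3,3)=9c-\log3>5>3\log3$. For $r\ge4$ we have $(2r/3+1)\log3\le\frac{11}{12}r\log3<2cr$.

(d) For $t=4$ the right side is $2r+1$. The values of $\Delta(4,r)$ for $r=1,2,3$ are $4c>3$, $8c-1>5$ and $12c-\log3>7$. For $r\ge4$ we have $2r+1\le9r/4\le3cr$. For $t=5$ the right side is $r\log5$, and it suffices to note that $\varphi(5)=\log5\le4c$. For $t\ge7$ use $2\log t-1\le ct$ when $r=1$, and $\frac32\log t\le c(t-1)$ when $r\ge2$.
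\end{proof}

\begin{lemma}\label{simple}
Let $S$ be a nonabelian finite simple group whose Schur multiplier has order $\mu$. Let $\alpha\ne1$ be an automorphism of $S^\ell$ that permutes the $\ell$ factors transitively, and put $u=|S^\ell:C_{S^\ell}(\alpha)|$. Then
\[
\ell\log|S|+\log\mu\le cu
\qquad\text{and}\qquad
\ell\log|S|+\tfrac12\log\mu\le c(u-1).
\]
\end{lemma}

\begin{proof}
Both inequalities follow from
\begin{equation}\label{strong}
\ell\log|S|+\log\mu\le c(u-1),
\end{equation}
which we prove in all but two cases. Let $d$ be the least index of a proper subgroup of $S$. By the list of multipliers \cite[Theorem 5.1.4]{KL}, either $\mu\le48$, or $S$ is $L_m(q)$ or $U_m(q)$ and $\mu\le m<d$. So $\mu\le\max(48,d)\le|S|$.

If $\ell\ge2$, then $C_{S^\ell}(\alpha)$ projects injectively to one factor, so $u\ge|S|^{\ell-1}\ge60$. The left side of \eqref{strong} is then at most $3\log u\le c(u-1)$. From now on let $\ell=1$, so that $u\ge d$.

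Suppose $S=A_d$. The centralizer in $S$ of a nontrivial automorphism has order at most $(d-2)!$, also when $d=6$. Hence $u\ge\binom d2$. For $A_5$ we have $\mu=2$, and the two left sides in the lemma are less than $6.91<10c$ and $6.41<9c$. For $A_6$ we have $\mu=6$, and they are less than $11.08<15c$ and $9.79<14c$. For $d\ge7$ we have $|S|\mu\le3\cdot d!$. The inequality $\log(3\cdot d!)\le c(\binom d2-1)$ holds for $d=7$, and follows for larger $d$ because $\log(d+1)\le cd$.

Now suppose $S$ is not alternating. Mar\'oti's theorem \cite[Theorem 1.1]{M}, applied to a primitive action of $S$ of degree $d$, says that $|S|<d^{1+\lfloor\log d\rfloor}$ unless $S$ is $M_{11}$, $M_{12}$, $M_{23}$ or $M_{24}$. These four groups have order less than $55^6$. So if $u\ge55$, then
\[
\log(|S|\mu)\le(2+\lfloor\log u\rfloor)\log u\le c(u-1).
\]
For the last inequality, note that $7\log u\le c(u-1)$ holds at $u=55$, that $(2+\log u)\log u\le c(u-1)$ holds at $u=64$, and that in both the right side grows faster from there on.

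If $u\le54$, then $d\le54$. By \cite[Appendix B]{DM}, $S$ is $L_2(q)$ with $q\ge16$ or one of
\begin{gather*}
L_2(7),\ L_2(8),\ L_2(11),\ L_2(13),\ L_3(3),\ L_3(4),\ L_3(5),\ L_4(3),\ L_5(2),\\
U_3(3),\ U_3(5),\ U_4(2),\ Sp_6(2),\ M_{11},\ M_{12},\ M_{22},\ M_{23},\ M_{24}.
\end{gather*}
For $L_2(q)$ with $q\ge16$ we have $d=q+1$ and $\log(|S|\mu)<3\log q\le cq$. For the displayed groups, the centralizer orders in the Atlas \cite{At} give $u\ge55$ with two exceptions: $L_2(7)$, where $u\ge21$ and $|S|\mu=336$, and $U_4(2)$, where $u\ge36$ and $|S|\mu=51840$. Both satisfy \eqref{strong}.
\end{proof}

\section{The inductive step}

A \emph{weighting} of a group $H$ is a finitely supported nonnegative function $\nu$ on the proper normal subgroups of $H$. Its \emph{mass} is $\sum_L\nu(L)$. For $y\in H$ we write
\[
\nu[y]=\sum_{L\not\ni y}\nu(L).
\]

\begin{proposition}\label{step}
Let $H$ be a nonabelian group with $H'$ finite. There are a finitely generated noncentral normal subgroup $W$ and a weighting $\nu$ of mass $\gamma=\log|[W,H]|$, supported on subgroups containing $C_H(W)$, with the following property. If $\nu[y]>0$, $t=|y^W|$ and $r=|H:WC_H(y)|$, then
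\begin{align}
\nu[y]&\le\Delta(t,r),\label{one}\\
\gamma+2\varphi(r)&\le(c+\tfrac12)\,tr.\label{two}
\end{align}
\end{proposition}

Note that $tr=|y^H|$, and that $t\ge2$ because $y\notin C_H(W)$.

\begin{proof}
Choose a noncentral $x\in H$ with $\sigma=|x^H|$ as small as possible, and put $M=\langle x^H\rangle$.

\medskip\noindent
\textbf{Case 1: $M\cap Z_2(H)\not\le Z(H)$.}
Take a noncentral $z\in M\cap Z_2(H)$. The map $h\mapsto[z,h]$ is a homomorphism onto the finite central subgroup $[z,H]$. Replacing $z$ by a power, we may assume that $[z,H]$ is elementary abelian of order $p^b>1$. Put $W=\langle z\rangle[z,H]$. Then $[W,H]=[z,H]\cong H/C_H(z)$ and $C_H(W)=C_H(z)$. Distribute the mass $\gamma=b\log p$ equally among the subgroups of index $p$ containing $C_H(z)$.

Let $y\notin C_H(z)$. Then $t=p$, and $\sigma\le pr$ by the choice of $x$. The group $H/C_H(z)$ is a quotient of $H/C_H(M)$, which acts faithfully on $x^H$. So $b\le\sigma/p\le r$ by the Kov\'acs--Praeger theorem. Counting hyperplanes, and using $p^b-1\ge b(p-1)$ and Lemma \ref{num}(a), we get
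\[
\nu[y]=\frac{p^b-p^{b-1}}{p^b-1}\,b\log p\le\frac{(p-1)b+1}{p}\log p\le\Delta(p,r).
\]
Also $\gamma+2\varphi(r)\le(\log p+2c)r\le(c+\frac12)pr$. This settles Case 1.

\medskip
From now on assume $M\cap Z_2(H)\le Z(H)$. Then the finite normal subgroup $[M,H]$ is noncentral. Let $W$ be minimal among the noncentral normal subgroups of $H$ contained in $[M,H]$, and put
\[
Z=W\cap Z(H),\qquad V=W/Z,\qquad C=C_H(V).
\]
By minimality, $V$ is a chief factor of $H$. Since $W\not\le Z_2(H)$, we have $C\ne H$. For $y\notin C$ the normal subgroup $[W,\langle y^H\rangle]$ is noncentral, so
\begin{equation}\label{gen}
[W,\langle y^H\rangle]=W.
\end{equation}
In particular $[W,H]=W$. We shall find a proper normal subgroup $L\ge C$ such that
\begin{equation}\label{goal}
\log|W|\le\Delta(t,r)\qquad\text{for all }y\notin L.
\end{equation}
Putting all the mass on $L$ then gives \eqref{one}. It also gives \eqref{two}, since
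\[
\gamma+2\varphi(r)\le\varphi(tr)+\varphi(r)\le\tfrac32ctr\le(c+\tfrac12)tr.
\]

\medskip\noindent
\textbf{Case 2: $V$ is nonabelian.}
Take $L=C$. Here $V$ is a direct power of a simple group $S$; let $\mu$ be the order of its multiplier. By minimality $W$ is perfect. So $W$ is a central product of quasisimple groups, which $H$ permutes transitively and whose centres generate $Z$. These centres are conjugate in $H$ and central in $H$, so they coincide. Hence $|Z|\le\mu$.

Let $y\notin C$. The group $[V,y]$ is the product of the simple factors of $V$ not centralized by $y$. It is normalized by $WC_H(y)$, so it has at most $r$ conjugates, and $|V|\le|[V,y]|^r$. Apply Lemma \ref{simple} to each $\langle y\rangle$-orbit of simple factors of $[V,y]$. The resulting indices $u_i\ge2$ satisfy $\sum u_i\le\prod u_i=|V:C_V(y)|\le t$. Summing gives
\[
\log|[V,y]|+\log\mu\le ct,\qquad \log|[V,y]|+\tfrac12\log\mu\le c(t-1).
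\]
In particular $t>5$. If $r=1$, the first inequality gives $\log|W|\le ct=\Delta(t,1)$. If $r\ge2$, the second gives $\log|W|\le c(t-1)r\le\Delta(t,r)$.

\medskip\noindent
\textbf{Case 3: $V$ is an elementary abelian $p$-group.}
Then $W$ is nilpotent, so it is a $p$-group by minimality. We have $W'\le Z$. Put $U=W/W'$ and fix $y\notin C$. Then $t$ is a power of $p$, and
\[
1<|[V,y]|\le|[U,y]|=|U:C_U(y)|\le t.
\]
Let $Y$ be the set of automorphisms of $U$ induced by the elements of $y^H$. Since $W$ acts trivially on $U$, we have $|Y|\le r$. If $g_1,\dots,g_d\in Y$ generate $\langle Y\rangle$, then $U=[U,g_1]\cdots[U,g_d]$ by \eqref{gen}. Hence
\begin{equation}\label{U}
|U|\le t^d.
\end{equation}

\emph{Step 1: a bound for $W'$.}
Commutation induces an $H$-invariant alternating biadditive map $V\times V\to W'$. So $W'$ is elementary abelian, and $\operatorname{Hom}(W',\F_p)$ is identified with a space $\mathcal F$ of $H$-invariant alternating forms on $V$. As $V$ is irreducible, every nonzero member of $\mathcal F$ is nondegenerate, and $|\mathcal F|\le|\operatorname{End}_H(V)|$. Now $[V,y]$ is a nonzero vector space over the field $\operatorname{End}_H(V)$. Therefore
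\begin{equation}\label{Wprime}
|W'|=|\mathcal F|\le t.
\end{equation}

\emph{Step 2: suppose $\langle Y\rangle$ is abelian.}
It induces on $V$ an abelian normal subgroup of the irreducible group $H/C$, and such a subgroup has order prime to $p$. So $V=[V,y]\oplus C_V(y)$. In particular $y$ acts nontrivially on $[V,y]$, and $t\ne2$.

This decomposition is orthogonal for every $B\in\mathcal F$. Fix $0\ne v\in[V,y]$. By nondegeneracy, $B\mapsto B(v,\cdot)$ embeds $\mathcal F$ in the dual of $[V,y]/\langle v\rangle$. Hence $|W'|\le t/p$, and $|W|\le t^{r+1}/p$ by \eqref{U}. If $t\ge4$, Lemma \ref{num}(d) gives $\log|W|\le\Delta(t,r)$.

If $t=3$, then $W'=1$, and $y$ inverts $[W,y]\cong[V,y]\cong C_3$. So $W=[W,y]\times C_W(y)$, and $y$ acts on $W$ as an involution. Thus $\langle Y\rangle$ is a $2$-group. Coprime action and \eqref{gen} now give $Z=1$, so $W=V$ and $\dim V\le r$. If $\dim V\le2$, Lemma \ref{num}(c) gives $\log|W|\le\Delta(3,r)$.

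\emph{Step 3: suppose $\langle Y\rangle$ is nonabelian.}
Let $\Gamma$ be the graph on $Y$ in which noncommuting elements are adjacent. The group $H$ acts transitively on its vertices, so all components have the same size $a\ge2$. Let $Y_1$ be a component. Conjugation by an element of $Y_1$ is an automorphism of $\Gamma$ fixing that element, so it preserves $Y_1$.

Suppose a subgroup $J\le\langle Y_1\rangle$ meets $Y_1$ but does not contain it. Then there are adjacent $g\in Y_1\setminus J$ and $h\in Y_1\cap J$. The subgroup $\langle J,g\rangle$ contains the two distinct elements $g,g^h$ of $Y_1\setminus J$. Starting with the subgroup generated by one element of $Y_1$, we conclude that $a\ge3$ and that $\langle Y_1\rangle$ is generated by at most $(a+1)/2\le2a/3$ elements of $Y_1$.

Hence $r\ge3$, and \eqref{U} and \eqref{Wprime} give
\[
\log|W|\le(2r/3+1)\log t\le r\log t.
\]
For $t\ge3$, Lemma \ref{num}(c),(d) gives $\log|W|\le\Delta(t,r)$. If $t=2$ and $\Gamma$ is connected, then $\log|W|\le\lfloor(r+1)/2\rfloor+1\le\Delta(2,r)$ by Lemma \ref{num}(b).

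\emph{Step 4: the choice of $L$.}
We have proved the inequality in \eqref{goal} for every $y\notin C$, except for elements of the following two kinds, which we call \emph{bad}:
\begin{enumerate}
\item[(I)] $t=2$ and $\Gamma$ is disconnected;
\item[(II)] $t=3$, $\langle Y\rangle$ is abelian and $\dim V\ge3$.
\end{enumerate}
As $t$ is a power of $p$, at most one kind occurs. Let $L$ be generated by $C$ and all bad elements. It is normal in $H$, and it remains to show that $L\ne H$. This is clear if there is no bad element, so fix a bad $y$.

In case (I), let $Y_1,\dots,Y_e$ be the components of $\Gamma$, where $e\ge2$, and put $V_i=[V,\langle Y_i\rangle]$. Since $\langle Y_i\rangle$ is normal in $\langle Y\rangle$, Clifford's theorem, applied twice, gives $V=V_i\oplus C_V(Y_i)$. In particular $Y_i$ acts nontrivially on $V_i$, so $|V_i|\ge4$. If $j\ne i$ and $g\in Y_j$, then $Y_i$ normalizes the group $[V,g]$ of order $2$, and so centralizes it. Thus $V_j\le C_V(Y_i)$. Together with \eqref{gen}, this gives $V=V_1\oplus\dots\oplus V_e$, and $H$ permutes the summands transitively. An element $h$ moving a summand has $|[V,h]|\ge|V_1|\ge4$, so it is not bad. Hence $L$ fixes every summand, and $L\ne H$.

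In case (II), $Y$ consists of commuting reflections of $V=W$. Diagonalize them simultaneously. By \eqref{gen}, the lines $[V,g]$ with $g\in Y$ form a direct decomposition of $V$ into $e=\dim V\ge3$ summands, and $H$ permutes them transitively. A bad element $h$ has $\dim[V,h]=1$, so it induces the identity or a transposition on these lines. A transitive group generated by transpositions is the full symmetric group. So if $L=H$, then $H/C$ maps onto $S_e$. But by Step 2, $L/C$ is generated by normal $2$-subgroups of $H/C$, so it is a $2$-group. As $e\ge3$, we conclude that $L\ne H$.
\end{proof}

\section{Proof of Theorem \ref{C}}

Let $H'$ be finite. Apply Proposition \ref{step}, factor out $[W,H]$, and repeat until the quotient is abelian. This produces normal subgroups
\[
1=T_0<T_1<\dots<T_m=H'.
\]
Let $\nu_j$ be the weighting of $H/T_{j-1}$ found at step $j$, pulled back to $H$. Its mass is $\gamma_j=\log|T_j:T_{j-1}|$. Let $s_j(y)$ be the size of the class of $yT_j$ in $H/T_j$.

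The subgroup $W$ used at step $j$ becomes central in $H/T_j$. So, in the notation of that step, $s_{j-1}(y)=tr$ and $s_j(y)$ divides $r$. Since $\varphi$ is monotone under divisibility, \eqref{one} gives
\[
\nu_j[y]\le\varphi(s_{j-1}(y))-\varphi(s_j(y)),
\]
and this also holds when $\nu_j[y]=0$. Summing, and using $\varphi(s_m(y))=\varphi(1)=0$, we get
\begin{equation}\label{tail}
\sum_{i>j}\nu_i[y]\le\varphi(s_j(y))\qquad(0\le j\le m).
\end{equation}
Similarly, \eqref{two} gives
\begin{equation}\label{first}
\gamma_j+2\varphi(s_j(y))\le(c+\tfrac12)|y^H|\qquad\text{whenever }\nu_j[y]>0.
\end{equation}

The weighting $\nu=\nu_1+\dots+\nu_m$ has mass $\log|H'|$. By \eqref{tail} with $j=0$, it satisfies $\nu[y]\le c|y^H|$. This proves the first assertion of Theorem \ref{C}.

If $H$ is generated by a finite normal subset $X$, then $Z(H)=C_H(X)$ has finite index, so $H'$ is finite by Schur's theorem. Every proper normal subgroup misses some class contained in $X$. Summing $\nu[y]\le c|y^H|$ over representatives of these classes gives $\log|H'|\le c|X|$. Sharpness is shown in Section \ref{ex}. \qed

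\section{The upper bounds in Theorems \ref{A} and \ref{B}}

In both theorems $H'$ is finite, by \cite{AS} and \cite{S}, and we may assume $H'\ne1$. Keep the notation of the previous section. From now on, $L$ ranges over the support of $\nu$.

Each $L$ contains the centralizer in $H$ of a finite subset of $H$, because the subgroups $W$ are finitely generated. Every element of $H$ has finitely many $G$-conjugates, since this holds for a generating set. So there is a normal subgroup $D$ of finite index in $G$ with $H\cap D\le L$ for all $L$. For $x\in H$ and $g\in G$, whether $x^g\in L$ depends only on $xD$ and $gD$.

Let $L^\circ=\bigcap_{g\in G}L^g$. Then $H\cap D\le L^\circ<H$. Summing $\nu[y]\le c|y^H|$ over representatives of the $H$-classes in $x^G$ gives
\begin{equation}\label{core}
\sum_{L:\ x\notin L^\circ}\nu(L)\le c\,|x^G|\qquad(x\in H).
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}(ii) and (iii)]
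Each $K\cap L^\circ$ is a normal subgroup of finite index in $K$. It is proper because $\langle K^G\rangle=H$.

If $K$ is finite, at least half of its elements lie outside any given $L^\circ$. Averaging \eqref{core} over $K$ gives $\frac12\log|H'|\le c\bar n$, which is (iii).

For (ii) we use a standard fact on coverings by normal subgroups (compare \cite{BCK}). Put each $K\cap L^\circ$ inside a maximal normal subgroup of $K$, and let $N$ be the intersection of these maximal normal subgroups. Then $K/N$ is a direct product of finitely many finite simple groups. By hypothesis the abelian factors have distinct orders. An element $x\in K$ with nontrivial image in every factor therefore normally generates $K/N$, so it lies in no $L^\circ$. Now \eqref{core} gives $\log|H'|\le cn$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
Let $f(L)>0$ be the proportion of cosets $gD\in G/D$ with $K^g\not\le L$. Put $\kappa(x)=|x^G|/|x^H|$. If $x\in K\setminus L$, then all of $x^H$ lies outside $L$. Hence
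\begin{equation}\label{f}
1/f(L)\le\kappa(x)\qquad(x\in K\setminus L).
\end{equation}
The average over $gD$ of $\sum_{L\not\ge K^g}\nu(L)/f(L)$ equals $\log|H'|$. Replacing $K$ by a conjugate changes neither the hypothesis nor $f$. So we may assume that
\begin{equation}\label{avg}
\log|H'|\le\sum_{i=1}^m\ \sum_{L\not\ge K}\frac{\nu_i(L)}{f(L)}.
\end{equation}

Let $j$ be the least index whose inner sum is nonzero. Among the $L\not\ge K$ with $\nu_j(L)>0$, choose $L_0$ with $f(L_0)$ least. Let $K_0$ be a maximal subgroup of $K$ containing $K\cap L_0$, and take $a\in K\setminus K_0$. Let $R$ be a set of representatives for the finitely many cosets of $K\cap D$ in $aK_0$. Write $\mathbb E$ for the average over $x\in R$.

Every $x\in R$ lies outside $L_0$. So $\nu_j[x]>0$, and by \eqref{f} the $j$th inner sum in \eqref{avg} is at most
\[
\gamma_j/f(L_0)\le\mathbb E\,\kappa(x)\gamma_j.
\]

Now take any $L\not\ge K$. The coset $aK_0$ generates $K$, so $L\cap aK_0$ is empty or is a coset of a proper subgroup of $K_0$. Thus at least half of $R$ lies outside $L$. By \eqref{f}, we get $1/f(L)\le2\,\mathbb E\,\kappa(x)\mathbf 1_{x\notin L}$. So for $i>j$ the $i$th inner sum in \eqref{avg} is at most $2\,\mathbb E\,\kappa(x)\nu_i[x]$.

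Combining these estimates with \eqref{tail} and \eqref{first}, we obtain
\[
\log|H'|\le\mathbb E\,\kappa(x)\bigl(\gamma_j+2\varphi(s_j(x))\bigr)
\le(c+\tfrac12)\,\mathbb E\,\kappa(x)|x^H|\le(c+\tfrac12)n.
\]
Finally, $2^{c+1/2}=192^{1/6}$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{B}]
Use bars for images in the finite group $H/(H\cap D)$. This group embeds in $G/D$, so $|\bar A^2|\le k|\bar A|$. For each $L$ there is $a\in A\setminus L^\circ$. Multiplication by $\bar a$ maps $\bar A\cap\overline{L^\circ}$ injectively into $\bar A^2\setminus\overline{L^\circ}$. Hence
\[
|\bar A|\le|\bar A\setminus\overline{L^\circ}|+|\bar A^2\setminus\overline{L^\circ}|.
\]
Multiply this by $\nu(L)$ and sum over $L$. By \eqref{core}, the $L$ for which $\overline{L^\circ}$ misses a given element of $\bar A$ have total weight at most $cn$. For an element of $\bar A^2$ the corresponding weight is at most $2cn$, since a subgroup missing a product misses one of its factors. As $\bar A\subseteq\bar A^2$, we get
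\[
|\bar A|\log|H'|\le cn|\bar A|+cn|\bar A|+2cn|\bar A^2\setminus\bar A|=2cn|\bar A^2|\le2ckn|\bar A|.
\]
So $|H'|\le 2^{2ckn}=24^{kn/3}$.
\end{proof}

\section{Examples}\label{ex}

\subsection*{Theorems \ref{A} and \ref{C}}
Let $Q=GL_2(3)$, and let $K=\langle a\rangle\cong\F_9^\times$ be a cyclic subgroup of order $8$. Every nonscalar element of $K$ has centralizer $K$, so it has exactly $6$ conjugates in $Q$. All proper normal subgroups of $Q$ lie in $Q'=SL_2(3)$, which has order $24$. Since $\det a=-1$, we have $\langle a^Q\rangle=Q$.

For $n<6$ the trivial group is the required example. For $n\ge6$ put $j=\lfloor n/6\rfloor$ and $G=Q\wr C_j$, and place $K$ in the first factor of the base group. Then $|x^G|\le6j\le n$ for all $x\in K$, while $H=Q^j$ and $|H'|=24^j$. This completes the proof of Theorem \ref{A}. The same $H$ is generated by the normal subset $a^G$ of size $6j$, so the constants in Theorem \ref{C} are best possible.

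\subsection*{Theorem \ref{B}}
We may assume $k\ge2$ and $j=\lfloor n/3\rfloor\ge1$. Let $G=(S_3\wr C_j)^{k-1}$. In the $i$th direct factor, let $a_i$ be a transposition in one coordinate of the base group. The set $A=\{1,a_1,\dots,a_{k-1}\}$ is a $k$-approximate subgroup, as one sees by taking $E=A$. Its elements have at most $3j\le n$ conjugates. Its normal closure is $S_3^{(k-1)j}$, whose derived subgroup has order $3^{(k-1)j}$. This completes the proof of Theorem \ref{B}.

\end{document}
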